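# Exact locking of spin directors by quantum fluctuations in a mixture of spin-1 Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogoliubov theory predicts that zero-point fluctuations align the spin directors of two polar spin-1 Bose gases coupled by spin exchange. We prove a nonperturbative form of this locking on a lattice. For species with equal parameters and no interspecies density repulsion, the nematic tensors averaged over any $B$ bonds differ in mean square by $O(B^{-1+\varepsilon})$. The bound needs no small parameter, and holds at any temperature, in a trap and in a quadratic Zeeman field. For the spin Hamiltonian of the mixture we also prove long-range order, so the two species break rotational symmetry with exactly the same order parameter. For arbitrary masses and densities we determine the locking angle in the thermodynamic limit at large filling. When the scattering lengths, rather than the bare couplings, satisfy the degeneracy condition, the directors are perpendicular, contrary to the earlier prediction.

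## I. INTRODUCTION

When a classical ground state has an accidental degeneracy, fluctuations can decide the pattern of symmetry breaking [1]. Spinor Bose gases offer a clean setting for this order by disorder [2,3]. Ge, Zhou and Shi [4] proposed that it can also correlate two different macroscopic systems. In a mixture of two polar spin-1 gases with interspecies spin exchange [5,6], the mean-field energy is independent of the angle between the two directors. They found that the Bogoliubov zero-point energy makes the directors parallel, and argued that this survives renormalization, a trap and a weak field. Their calculation assumes broken symmetry and keeps only quadratic fluctuations. Rigorous results on fluctuation-induced selection include large spins at positive temperature [7] and finite systems in a semiclassical limit [8]. We know of none for this mixture.

In this paper we prove three results for the lattice-regularized problem.

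1. For arbitrary masses and densities, the exact ground states at large filling have either parallel or perpendicular directors, with a sharp threshold [Eq. (12)]. The parallel locking of Ref. [4] holds for the bare exchange interaction, but is reversed when the scattering lengths are degenerate.
2. For species with equal parameters and no interspecies density repulsion, the locking is exact, with no assumption of weak coupling, large filling or condensation [Eq. (17)]. This is our main result.
3. The spin Hamiltonian of Ref. [4], with equal parameters and sufficient stiffness, has long-range order. The correlation coefficient of its two order parameters jumps from 0 to exactly 1 when the exchange is switched on [Eq. (30)].

The second result starts from Lieb's spin reflection positivity [9]. Kubo and Kishi [10] used that property to bound the susceptibility of the operators that appear in the coupling. Here those operators are spin densities, which vanish in a polar state whatever its director. The new step is an inequality that reaches the nematic tensor. Its conclusion resembles the Vafa–Witten theorem that positivity protects flavor symmetry [11].

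Section II introduces the model. Section III establishes the fluctuation energy, and Sec. IV deduces the locking angle. Section V proves exact locking, and Sec. VI combines it with long-range order. These two sections are independent of Secs. III and IV. Section VII is a summary.

## II. HAMILTONIAN AND MEAN FIELD THEORY

We use a periodic $d$-dimensional cubic lattice with $\mathcal V$ sites and unit spacing, and set $\hbar=k_B=1$. Species $\alpha=a,b$ has Cartesian components $\psi_{\alpha x\mu}$, $\mu=1,2,3$, and the spin matrices are $F^\eta_{\mu\nu}=-i\epsilon_{\eta\mu\nu}$. Write

$$
N_{\alpha x}=\psi^\dagger_{\alpha x}\psi_{\alpha x},\qquad \mathbf L_{\alpha x}=\psi^\dagger_{\alpha x}\mathbf F\psi_{\alpha x},\qquad S_x=\sum_\mu\psi_{ax\mu}\psi_{bx\mu}.
$$

The grand-canonical Hamiltonian is

$$
\mathcal H=\mathcal K+\sum_x\big(h^{(1)}_x+h^{(2)}_x\big),\qquad
\mathcal K=\sum_{\alpha,\langle xy\rangle}J_\alpha(\psi_{\alpha x}-\psi_{\alpha y})^\dagger(\psi_{\alpha x}-\psi_{\alpha y}),\tag{1}
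$$

with

$$
\begin{aligned}
h^{(1)}_x&=\sum_\alpha\psi^\dagger_{\alpha x}\big[V_{\alpha x}+q(F^3)^2\big]\psi_{\alpha x},\\
h^{(2)}_x&=\frac12\sum_{\alpha\alpha'}:\!\big(c_0^{\alpha\alpha'}N_{\alpha x}N_{\alpha'x}+c_2^{\alpha\alpha'}\mathbf L_{\alpha x}\cdot\mathbf L_{\alpha'x}\big)\!:+\,c_SS_x^\dagger S_x .
\end{aligned}\tag{2}
$$

The kinetic energies are $E_{\alpha k}=J_\alpha\epsilon_k$, where $J_\alpha=1/2m_\alpha$ and $\epsilon_k=2\sum_i(1-\cos k_i)$. We write $\int_k$ for the Brillouin-zone average. The potential $V_{\alpha x}$ includes the chemical potential, and $q$ is the quadratic Zeeman shift. A common linear Zeeman term is removed in a rotating frame, and we work at zero mean magnetization. The last term of Eq. (2) is interspecies singlet pairing [5]. The model of Ref. [4] has $c_S=0$.

We assume that the symmetric matrices $(c_0^{\alpha\alpha'})$ and $(c_2^{\alpha\alpha'})$ are positive definite. In the uniform case we set $q=0$ and $V_{\alpha x}=-\sum_{\alpha'}c_0^{\alpha\alpha'}\rho_{\alpha'}$. For $c_S=0$ the mean-field minima then have $N_{\alpha x}=\rho_\alpha$ and $\mathbf L_{\alpha x}=0$, that is,

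$$
\psi_{\alpha x}=\sqrt{\rho_\alpha}\,e^{i\chi_\alpha}\mathbf n_\alpha ,\tag{3}
$$

with arbitrary real unit vectors $\mathbf n_\alpha$. On these states the pairing term has energy $\Gamma s$ per site, where

$$
\Gamma=c_S\rho_a\rho_b,\qquad s=(\mathbf n_a\cdot\mathbf n_b)^2=\cos^2\theta .
$$

## III. QUANTUM FLUCTUATIONS

Consider the uniform case with $c_2^{ab}\ne0$. We take $\mathcal V\to\infty$ first and the filling $\rho\to\infty$ afterwards. The quantities $J_\alpha$, $\nu_\alpha=\rho_\alpha/\rho>0$, $\rho c_0^{\alpha\alpha'}$, $\rho c_2^{\alpha\alpha'}$ and $\Gamma$ stay fixed.

Let $O_{ix}$ run through the eight operators $N_{\alpha x}-\rho_\alpha$ and $L^\mu_{\alpha x}$. Each equals $\psi_x^\dagger M_i\psi_x$ plus a constant, where $\psi_x$ collects all six components. Dropping a constant from $\mathcal H$,

$$
\mathcal H=\mathcal K+\frac12\sum_{x,ij}c_{ij}O_{ix}O_{jx}-\sum_{\alpha,x}\lambda_\alpha N_{\alpha x}+\Gamma\sum_x\hat s_x .\tag{4}
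$$

Here $(\rho c_{ij})$ is a fixed positive definite matrix, $\lambda_\alpha=c_0^{\alpha\alpha}/2+c_2^{\alpha\alpha}$, and $\hat s_x=S_x^\dagger S_x/\rho_a\rho_b$ is the operator that measures $\cos^2\theta$.

For a condensate $\sqrt\rho\,z$ with $z\in\mathbb C^6$, a real standing-wave mode has the quadratic Hamiltonian

$$
\mathcal H_k(z)=\sum_\alpha E_{\alpha k}\psi^\dagger_{\alpha k}\psi_{\alpha k}+\frac\rho2\sum_{ij}c_{ij}X_iX_j,\qquad X_i=z^\dagger M_i\psi_k+\mathrm{H.c.}\tag{5}
$$

Let $\mathcal M$ be the set of $z$ given by Eq. (3). On $\mathcal M$, after removing the phases, the density fluctuation is $\sqrt{\nu_\alpha}\,\mathbf n_\alpha\cdot(\psi_{\alpha k}+\psi^\dagger_{\alpha k})$ and the spin fluctuation is $-i\sqrt{\nu_\alpha}\,\mathbf n_\alpha\times(\psi_{\alpha k}-\psi^\dagger_{\alpha k})$. Thus Eq. (5) splits into three pairs of oscillators, as in Ref. [4]. Only the pair whose spins lie in the plane of the directors depends on $\theta$. In canonical variables its Hamiltonian is

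$$
\sum_\alpha\Big[\tfrac12E_{\alpha k}(\xi_\alpha^2+\pi_\alpha^2-1)+g_\alpha\xi_\alpha^2\Big]+2g_{ab}\cos\theta\,\xi_a\xi_b ,
$$

with $g_\alpha=c_2^{\alpha\alpha}\rho_\alpha$ and $g_{ab}=c_2^{ab}\sqrt{\rho_a\rho_b}$. The product $P_k$ and sum $\Omega_k$ of its two frequencies obey

$$
\begin{aligned}
P_k(s)^2&=E_{ak}E_{bk}\big[(E_{ak}+2g_a)(E_{bk}+2g_b)-4g_{ab}^2s\big],\\
\Omega_k(s)^2&=\sum_\alpha E_{\alpha k}(E_{\alpha k}+2g_\alpha)+2P_k(s).
\end{aligned}\tag{6}
$$

Hence $\int_k\inf\operatorname{spec}\mathcal H_k(z)-\sum_\alpha\lambda_\alpha\rho_\alpha=e_*+e(s)$, where $e(s)=\frac12\int_k\Omega_k(s)$ and $e_*$ is independent of $s$ and $\Gamma$. We now show that the exact ground-state energy satisfies

$$
E_0/\mathcal V\longrightarrow e_*+\min_{0\le s\le1}\,[\Gamma s+e(s)].\tag{7}
$$

*Upper bound.* Put the zero mode in the coherent state $\sqrt{\rho\mathcal V}z$ with $z\in\mathcal M$. Put the modes with $\epsilon_k>\delta$ in the ground states of Eq. (5), and leave the others empty. Expand $\mathcal H$ in normal-ordered powers of $\psi_x-\sqrt\rho z$.

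Apart from the pairing term, the expansion begins with $\sum_k[\mathcal H_k(z)-\sum_\alpha\lambda_\alpha\rho_\alpha]$. Odd orders have zero mean. At fixed $\delta$, Wick's theorem gives $O(\mathcal V/\rho)$ for the quartic terms and $\Gamma\mathcal V[s+O(1/\rho)]$ for the pairing term. Taking $\delta\to0$ last proves the upper bound.

*Lower bound.* We combine decoupling into boxes [12], a double-commutator estimate [13] and coherent-state substitution [14]. Divide the lattice into cubes of side $\ell$ and drop the nonnegative kinetic terms between them. Leftover sites count as cubes of side one and form a vanishing fraction. Constants $C$ in this argument may depend on $\ell$ but not on $\rho$.

In one cube, use the real Laplacian modes $\varphi_k$ with $k\in(\pi/\ell)\{0,\dots,\ell-1\}^d$. Let $N_+$ count the particles with $k\neq0$. Since $S_x^\dagger S_x\le3N_{ax}N_{bx}$, the last two terms of Eq. (4) are bounded in magnitude by $C+C\rho^{-2}\sum O_{ix}^2$. For large $\rho$, therefore,

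$$
\mathcal H_\ell\ge C^{-1}\Big(N_++\rho^{-1}\sum_{i,x}O_{ix}^2\Big)-C.\tag{8}
$$

A coherent trial state shows that the lowest energy $E_\ell$ is at most $C$. Choose a ground state with definite particle numbers. By Eq. (8), these are $\rho_\alpha\ell^d+O(\sqrt\rho)$, and $\langle O_{ix}^2\rangle\le C\rho$.

Every term that changes $N_+$ is quartic and has a coefficient $O(1/\rho)$. It contains at least two operators with $k\ne0$, because $\sum_x\varphi_k(x)=0$. Consequently

$$
\begin{aligned}
C^{-1}\langle N_+^3\rangle-C\langle N_+^2\rangle&\le\langle N_+(\mathcal H_\ell-E_\ell)N_+\rangle\\
&=\tfrac12\langle[N_+,[\mathcal H_\ell,N_+]]\rangle\le C\langle N_++1\rangle ,
\end{aligned}\tag{9}
$$

so $\langle N_+^2\rangle\le C$.

Write the second term of Eq. (4) in terms of $O_{ik}=\sum_x\varphi_k(x)O_{ix}$, and drop its nonnegative $k=0$ part. For $k\ne0$, $O_{ik}$ differs from $\ell^{-d/2}(\psi_0^\dagger M_i\psi_k+\mathrm{H.c.})$ by an operator of mean square at most $C\langle N_+^2\rangle$. By the Cauchy–Schwarz inequality, neglecting that operator costs $O(\rho^{-1/2})$.

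Now resolve the zero mode in coherent states $\psi_0\to\sqrt{\rho\ell^d}\,z$, with probability density $w(z)$. Antinormal ordering costs $O(1/\rho)$, and excited modes contribute $o(1)$ to the pairing term. We obtain

$$
E_\ell\ge\int dz\,w(z)\Big[\sum_{k\ne0}\inf\operatorname{spec}\mathcal H_k(z)+\Gamma\ell^d\frac{|z_a\cdot z_b|^2}{\nu_a\nu_b}\Big]-\ell^d\sum_\alpha\lambda_\alpha\rho_\alpha-o(1).\tag{10}
$$

All moments of $w$ are bounded because the particle number is $O(\rho)$. The density $w$ concentrates on $\mathcal M$ because $\langle(\sum_xO_{ix})^2\rangle\le C\rho$. The bracket is continuous and polynomially bounded in $z$. As $\rho\to\infty$, the integral is therefore at least the minimum of the bracket on $\mathcal M$. Finally, as $\ell\to\infty$, the Riemann sums converge uniformly in $s$. This proves Eq. (7).

## IV. FLUCTUATION-INDUCED LOCKING

Differentiating Eq. (6) gives

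$$
-e'(s)=g_{ab}^2\int_k\frac{E_{ak}E_{bk}}{P_k(s)\,\Omega_k(s)} .\tag{11}
$$

This is positive and strictly increasing in $s$. Thus $e$ is decreasing and strictly concave, and the minimum in Eq. (7) lies at an endpoint.

By the variational principle, the mean of $\hat s_x$ in any ground state lies between the right and left difference quotients of the concave function $E_0(\Gamma)/\mathcal V$. Hence every sequence of ground states satisfies

$$
\frac1{\mathcal V}\sum_x\langle\hat s_x\rangle\longrightarrow
\begin{cases}1,&\Gamma<\Gamma_c,\\0,&\Gamma>\Gamma_c,\end{cases}
\qquad\Gamma_c=e(0)-e(1)>0.\tag{12}
$$

By concavity, this remains true if $c_S\rho_a\rho_b$ only converges to $\Gamma$. In particular, the bare exchange model with $c_S=0$ locks the directors parallel.

For atoms, the couplings must be expressed through scattering amplitudes. Let $d\ge3$. An $a$–$b$ pair on one site has the interaction $U=c_0^{ab}+c_2^{ab}\mathbf F_a\cdot\mathbf F_b+3c_S\Pi_0$, where $\Pi_0$ projects on the singlet. Its zero-energy $T$ matrix is

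$$
U(1+\mathcal GU)^{-1}\equiv t_0+t_2\,\mathbf F_a\cdot\mathbf F_b+3t_S\Pi_0,\qquad \mathcal G=\int_k\frac1{E_{ak}+E_{bk}} .
$$

In terms of the scattering lengths for total spin $0,1,2$, one has $t_S\propto2a_0-3a_1+a_2$. The mean-field theory built on scattering lengths is degenerate in $\theta$ when $t_S=0$. Since $(\mathbf F_a\cdot\mathbf F_b)^2=1+3\Pi_0$, spin exchange generates singlet pairing at second order:

$$
t_S\rho_a\rho_b=\Gamma-g_{ab}^2\mathcal G+O(1/\rho).\tag{13}
$$

The energy to be minimized is therefore $t_S\rho_a\rho_b\,s+e_r(s)$, with $e_r(s)=e(s)+g_{ab}^2\mathcal Gs$.

Because $g_ag_b>g_{ab}^2$, Eq. (6) gives $P_k>E_{ak}E_{bk}$ and $\Omega_k>E_{ak}+E_{bk}$. Equation (11) then shows that $e_r'(s)>0$ on $[0,1]$, and so $\Gamma_c<g_{ab}^2\mathcal G$. Therefore, *for $t_S=0$ the directors lock perpendicular, for every mass ratio and density ratio.*

As a check, take $d=3$, equal masses and $g_a=g_b=g$. For healing lengths much larger than the lattice spacing, $e_r$ reduces, up to a constant, to the two-component Lee–Huang–Yang energy [15],

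$$
e_r=\frac{8m^{3/2}}{15\pi^2}\Big[(g+g_{ab}\cos\theta)^{5/2}+(g-g_{ab}\cos\theta)^{5/2}\Big].\tag{14}
$$

By convexity, this is smallest at $\theta=\pi/2$. Reference [4] reached the opposite conclusion after subtracting $g_{ab}^2\,\partial\Omega_k/\partial g_{ab}^2$. That subtraction depends on $g_a$ and $g_b$, so it also removes a finite many-body energy that no two-body coupling can absorb.

## V. EXACT LOCKING IN A TRAP

We now return to $c_S=0$ and drop the large-filling limit. The species have equal parameters $J$, $V_x$, $c_0=c_0^{\alpha\alpha}$ and $c_2=c_2^{\alpha\alpha}$, and

$$
-c_0<c_0^{ab}\le0,\qquad 0<\gamma\equiv c_2^{ab}<c_2 .\tag{15}
$$

The bounded potential $V_x$, the shift $q$ and the dimension are arbitrary. Brackets denote the Gibbs state at any $\beta\ge\beta_0>0$, and $Z$ is its partition function.

For any set of $B$ bonds, define the nematic tensor

$$
Q_\alpha^{\mu\nu}=\frac1{4B}\sum_{\langle xy\rangle}\big(\psi^\dagger_{\alpha x\mu}\psi_{\alpha y\nu}+\psi^\dagger_{\alpha x\nu}\psi_{\alpha y\mu}+\mathrm{H.c.}\big),\tag{16}
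$$

and let $\|Q\|^2=\sum_{\mu\nu}(Q^{\mu\nu})^2$. In the state (3), $Q_\alpha=\rho_\alpha\mathbf n_\alpha\mathbf n_\alpha^T$. We will show that for every $\varepsilon\in(0,1)$,

$$
\boxed{\ \big\langle\|Q_a-Q_b\|^2\big\rangle\le C\,(\gamma^2B)^{-1+\varepsilon}.\ }\tag{17}
$$

The constant depends only on $\varepsilon$, $d$, $\beta_0$, $J$, $c_0$, $c_0^{ab}$, $c_2$, $q$ and a bound on $|V_x|$. It is independent of $\mathcal V$, $\beta$, $\gamma$ and the set of bonds. The limit $\beta\to\infty$ is thus included.

*Local correlations are bounded.* In the energy eigenbasis, the inequality $y\ge1+\ln\lambda-\lambda e^{-y}$ gives the energy–entropy inequality [16]

$$
\beta\langle X^\dagger[\mathcal H,X]\rangle\ge(1+\ln\lambda)\langle X^\dagger X\rangle-\lambda\langle XX^\dagger\rangle,\qquad\lambda>0.\tag{18}
$$

Put $N_x=N_{ax}+N_{bx}$. Take $\lambda=1$ and $X=N_x^p\psi_{\alpha x\mu}$, and sum over $\alpha$ and $\mu$. In $\sum X^\dagger[\mathcal H,X]$, the on-site terms give $-(N_x-1)^{2p}(h_x^{(1)}+2h_x^{(2)})$. The kinetic contribution and the right side of Eq. (18) have degree at most $4p+2$ in the fields. Since $h_x^{(2)}\ge\frac14(c_0-|c_0^{ab}|)N_x^2-CN_x$, it follows that

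$$
\max_x\langle N_x^{2p+2}\rangle\le C\big(1+\max_x\langle N_x^{2p+1}\rangle\big).
$$

Hölder's inequality then bounds every moment of $N_x$ uniformly.

Let $A_1,\dots,A_4$ be number-conserving polynomials of degree at most $2p$, with bounded coefficients, on a set $\mathcal S$ with a bounded number of sites. Some of them may equal 1. With $A(t)=e^{t\mathcal H}Ae^{-t\mathcal H}$ and $\tau_0=\min(1,\beta_0/2)$, we claim that

$$
|\langle A_1(t_1)\cdots A_4(t_4)\rangle|\le C,\qquad\tau_0\ge t_1\ge\dots\ge t_4\ge0 .\tag{19}
$$

We use conjugation by a weight, in the manner of Ref. [17]. Set $W=1+\sum_y\eta_yN_y$ with $\eta_y=e^{-\operatorname{dist}(y,\mathcal S)}$. For each fixed $j$, the three quantities

$$
\langle W^j\rangle,\qquad\|W^jA_iW^{-j-p}\|,\qquad\|W^j\mathcal HW^{-j}-\mathcal H\|\tag{20}
$$

are uniformly bounded. The first bound follows from Minkowski's inequality. The second holds because $A_i$ commutes with $W$ and has degree at most $2p$.

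For the third, note that only hopping fails to commute with $W$. A hop $y\to y'$ has a matrix element of size at most $J(N_y+N_{y'}+1)$, and changes $W$ by at most $\min(1,2\eta_y)$. In $W^j\mathcal HW^{-j}-\mathcal H$, this element is multiplied by at most $C\eta_y/W$. All row and column sums are then bounded by $C$, and so is the norm.

The Dyson series and Hölder's inequality for Schatten norms now give $\|W^je^{-t\mathcal H}W^{-j}\|_{\beta/t}\le e^{Ct}Z^{t/\beta}$. Set $t=t_1-t_4$. Inserting powers of $W$ between the factors, we get $A_1e^{-(t_1-t_2)\mathcal H}\cdots A_4=YW^{4p}$ with $\|Y\|_{\beta/t}\le CZ^{t/\beta}$. The left side of Eq. (19) is therefore at most

$$
Z^{-1}\|Y\|_{\beta/t}\,\big\|W^{4p}e^{-\beta\mathcal H/2}\big\|_2\,Z^{1/2-t/\beta}\le C\langle W^{8p}\rangle^{1/2},
$$

which proves the claim.

*A positivity inequality.* Fix a unit vector $\mathbf e$. For real angles $\phi_{\alpha x}$, let $\Theta=\sum\phi_{\alpha x}\,\mathbf e\cdot\mathbf L_{\alpha x}$ and $\mathcal H[\phi]=e^{-i\Theta}\mathcal He^{i\Theta}$. Let the angles be continuous, piecewise smooth functions of imaginary time that vanish at $0$ and $\beta$. Define

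$$
G[\phi]=\frac1Z\operatorname{Tr}\mathcal Te^{-\int_0^\beta\mathcal H[\phi(t)]dt}=\frac1Z\operatorname{Tr}\mathcal Te^{-\int_0^\beta(\mathcal H-i\dot\Theta)dt}.\tag{21}
$$

The two forms are related by passing to the rotating frame.

Temporarily impose the same upper limit on the total number of atoms of each species, so that all matrices are finite. In the Cartesian occupation basis,

$$
\mathcal H=h\otimes1+1\otimes h-\sum_jv_jR_j\otimes R_j ,
$$

where $h$ and the $R_j$ are real and $v_j\ge0$. The $R_j$ are the $N_x$ of one species, with $v_j=|c_0^{ab}|$, and the components of $i\mathbf L_x$, with $v_j=\gamma$. We take one of these components along $\mathbf e$.

Apply the Trotter formula with step $\delta$ to the second form in Eq. (21). In each step use

$$
e^{\delta vR\otimes R}=\mathbb E\big[e^{\zeta R}\otimes e^{\bar\zeta R}\big],
$$

where $\zeta$ is a circular complex Gaussian variable with $\mathbb E|\zeta|^2=\delta v$. The trace factorizes into $|f(\zeta)|^2$, where the single-species trace $f$ is an entire function of exponential growth. The source $i\dot\Theta$ shifts the variables attached to $i\mathbf e\cdot\mathbf L_x$ by the increments $\Delta\phi_{\alpha x}$. Thus

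$$
G_\delta[\phi]=\mathbb E\big[f(\zeta+\Delta\phi_a)\overline{f(\zeta+\Delta\phi_b)}\big]\big/\,\mathbb E|f|^2 .
$$

For a Gaussian variable of variance $\gamma\delta$, translation of an entire function by a real $u$ is adjoint to multiplication by $e^{u\zeta/\gamma\delta}$ [18]. Using this twice gives

$$
G_\delta[\phi]\,\exp\Big(\sum\frac{\Delta\phi_a\Delta\phi_b}{\gamma\delta}\Big)=\mathbb E_*\exp\Big(\sum\frac{\bar\zeta\,\Delta\phi_a+\zeta\,\Delta\phi_b}{\gamma\delta}\Big).\tag{22}
$$

The sums run over sites and time steps. The expectation $\mathbb E_*$ is the Gaussian one reweighted by $|f|^2/\mathbb E|f|^2$, so it belongs to a probability measure.

Let $\sigma(u)=\sqrt2\sin\pi u$ for $0\le u\le1$ and zero otherwise. Denote by $\partial^r_{\alpha x}$ the derivative in the direction $\phi_{\alpha x}(t)=\sigma(t/r)$, which is a rotation pulse of duration $r\le\tau_0$. For each bond put

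$$
\mathcal D^r_{xy}=r^{-1}\big(\partial^r_{ax}\partial^r_{ay}-\partial^r_{bx}\partial^r_{by}\big).\tag{23}
$$

On the right of Eq. (22), $\partial^r_{ax}$ and $\partial^r_{bx}$ bring down complex conjugate numbers. Any real linear combination $\mathcal D$ of the operators (23) therefore brings down a purely imaginary number, whose square is nonpositive. Hence

$$
\mathcal D^2\big(Ge^{\Phi}\big)\Big|_{\phi=0}\le0,\qquad\Phi=\frac1\gamma\sum_x\int\dot\phi_{ax}\dot\phi_{bx}\,dt .\tag{24}
$$

The limit $\delta\to0$ commutes with the derivatives, because $G_\delta\to G$ locally uniformly in the complex pulse amplitudes. The limit on the atom numbers can then be removed. Indeed, at fixed $\mathcal V$ the energy grows quadratically with these numbers, while the inserted operators grow only polynomially.

*Extracting the nematic tensor.* At $\phi=0$, define $j_{\alpha x}=\partial\mathcal H[\phi]/\partial\phi_{\alpha x}$ and

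$$
\begin{aligned}
D_{xy}&=-\Big(\frac{\partial^2}{\partial\phi_{ax}\partial\phi_{ay}}-\frac{\partial^2}{\partial\phi_{bx}\partial\phi_{by}}\Big)\mathcal H[\phi]\\
&=J\big[\psi_{ax}^\dagger(1-\mathbf e\mathbf e^T)\psi_{ay}+\mathrm{H.c.}\big]-(a\to b).
\end{aligned}\tag{25}
$$

Here we used $(\mathbf e\cdot\mathbf F)^2=1-\mathbf e\mathbf e^T$. The interactions, the trap and the Zeeman term drop out of $D_{xy}$ because they act on single sites.

Fix an integer $n\ge1$, and call two bonds *distant* if their separation exceeds $n+2$. For distant bonds $\Phi$ does not contribute, and no term of $\mathcal H[\phi]$ involves both bonds. The first form of Eq. (21) gives

$$
\Lambda(r,r')\equiv\mathcal D^r_{xy}\mathcal D^{r'}_{x'y'}(Ge^\Phi)\big|_0=\langle\mathcal T\,I_{xy}(r)I_{x'y'}(r')\rangle,\tag{26}
$$

where

$$
\begin{aligned}
I_{xy}(r)={}&\int_0^1du\,\sigma(u)^2D_{xy}(ru)\\
&+r\int_0^1\!\!\int_0^1du\,du'\,\sigma(u)\sigma(u')\big[j_{ax}(ru)j_{ay}(ru')-(a\to b)\big].
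\end{aligned}
$$

In particular, $\Lambda(0,0)=\langle D_{xy}D_{x'y'}\rangle$.

A time derivative replaces an operator by its commutator with $\mathcal H$, which enlarges its support by at most one lattice spacing. After $n$ derivatives, the operators attached to the two bonds still commute. No discontinuity therefore arises when their times cross. The time order within each $I$ does not depend on $r$. By Eq. (19), $\Lambda$ has $n$ continuous, uniformly bounded derivatives on $[0,\tau_0]^2$.

We cancel its low-order Taylor terms by Richardson extrapolation. For $\tau\le\tau_0$ choose

$$
\mathcal D=\sum_{\langle xy\rangle}\sum_{i=1}^n\kappa_i\,\mathcal D_{xy}^{\,i\tau/n},\qquad\kappa_i=(-1)^{i-1}\binom ni ,
$$

where the first sum runs over the chosen $B$ bonds. The coefficients satisfy $\sum_i\kappa_i\,i^j=\delta_{j0}$ for $0\le j<n$. Each distant pair thus contributes $\langle D_{xy}D_{x'y'}\rangle+O(\tau^n)$ to Eq. (24).

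Only $O(B)$ pairs are not distant. For these, the derivatives of $G$ up to fourth order are bounded by Eq. (19). Each second derivative of $\Phi$ is $O(1/\gamma\tau)$, and at most two occur. The prefactors in Eq. (23) give $O(\tau^{-2})$. Each such pair therefore contributes $O(\gamma^{-2}\tau^{-4})$. Restoring the bounded terms $\langle D_{xy}D_{x'y'}\rangle$ of these pairs, Eq. (24) becomes

$$
\Big\langle\Big(\frac1B\sum_{\langle xy\rangle}D_{xy}\Big)^2\Big\rangle\le C\Big(\tau^n+\frac1{\gamma^2B\tau^4}\Big).\tag{27}
$$

If $\gamma^2B\ge1$, choose $\tau=\tau_0(\gamma^2B)^{-1/(n+4)}$. The right side is then $C(\gamma^2B)^{-n/(n+4)}$. The operator being squared equals $2J\operatorname{tr}[(1-\mathbf e\mathbf e^T)(Q_a-Q_b)]$, and six matrices of the form $1-\mathbf e\mathbf e^T$ span all real symmetric $3\times3$ matrices. Taking $n\ge4/\varepsilon$ proves Eq. (17). If $\gamma^2B<1$, Eq. (17) follows directly from Eq. (19).

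Hence the nematic tensors of the two species coincide in every macroscopic region of the trap, however weak the exchange and whatever the value of $q$.

## VI. CORRELATED SYMMETRY BREAKING

Equation (17) does not by itself show that the common tensor is anisotropic. We establish this for the lattice form of the spin Hamiltonian of Ref. [4],

$$
\mathcal H_s=\frac{J_s}2\sum_{\alpha,\langle xy\rangle}|\mathbf n_{\alpha x}-\mathbf n_{\alpha y}|^2+\sum_xh_x,\qquad
h_x=\frac{c_2}2(\mathbf L_{ax}^2+\mathbf L_{bx}^2)+\gamma\,\mathbf L_{ax}\cdot\mathbf L_{bx}.\tag{28}
$$

Here $\mathbf n_{\alpha x}$ is a unit rotor with angular momentum $\mathbf L_{\alpha x}$, the stiffness is $J_s=\rho/m$, and $0<\gamma<c_2$. The density couplings do not appear. Now $Q_\alpha$ is the bond average of $\frac12(\mathbf n_{\alpha x}\mathbf n_{\alpha y}^T+\mathbf n_{\alpha y}\mathbf n_{\alpha x}^T)$.

*Locking.* Equation (17) holds for this model too, with $C$ depending also on $c_2-\gamma$. To see this, cut off the angular momentum of each rotor. In the basis of real spherical harmonics, $\mathbf n$ and $i\mathbf L$ are real, so Eq. (24) holds. Equation (25) becomes

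$$
D_{xy}=J_s\,\mathbf n_{ax}^T(1-\mathbf e\mathbf e^T)\mathbf n_{ay}-(a\to b).
$$

It remains to bound the quantities (20), uniformly in the cutoff, for polynomials in $\mathbf n$ and $\mathbf L$. Take $W=\sum_{x\in\mathcal S}W_x$ with $W_x=1+\mathbf L_{ax}^2+\mathbf L_{bx}^2$. The two norms are bounded because $\mathbf n$ is bounded and changes the angular momentum quantum number by one, and only a bounded number of bonds touch $\mathcal S$.

For the moments, let $|j\rangle$ be joint eigenstates of $h_x$ and $W_x$, with eigenvalues $h_j$ and $W_j$. Let $|0\rangle$ be the state in which both angular momenta vanish. Use Eq. (18) with $X=|0\rangle\langle j|$ and $\lambda=e^{-\beta_0h_j/2}$, multiply by $W_j^p$, and sum over $j$. Since $\langle0|\mathbf n_{\alpha x}|0\rangle=0$, this gives

$$
\tfrac12\langle W_x^ph_x\rangle\le J_s\Big|\sum_{\alpha,\,y\sim x}\langle W_x^p\,\mathbf n_{\alpha x}\cdot\mathbf n_{\alpha y}\rangle\Big|+\beta_0^{-1}\sum_jW_j^pe^{-\beta_0h_j/2}\le C\langle W_x^p\rangle .
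$$

As $h_x\ge\frac12(c_2-\gamma)(W_x-1)$, induction on $p$ bounds all moments. Finally, the cutoff can be removed at fixed $\mathcal V$ and $\beta$, since the bond terms and $Q_\alpha$ are bounded.

*Long-range order.* We follow the infrared-bound method [19], which was applied to a single species of rotors in Ref. [20]. Take a torus of even side and let $Q_\alpha$ involve all bonds. We use two results of Ref. [19] for the Duhamel product $(\cdot\,,\cdot)$.

* Suppose the on-site terms are real and identical, and the bonds are $\frac{J_s}{2}\sum_i(u_x^i-u_y^i)^2$ with real symmetric $u^i$. Then the normalized Fourier modes with $k\ne0$ obey $(u_k^i,u_k^i)\le1/(\beta J_s\epsilon_k)$.
* For any $X$, one has $\frac12\langle\{X^\dagger,X\}\rangle\le(X,X)+\frac12\big[\beta(X,X)\langle[X^\dagger,[\mathcal H_s,X]]\rangle\big]^{1/2}$.

Both pass to rotors by finite-dimensional approximation, and the first applies because $\mathbf L_a\cdot\mathbf L_b$ is real. The exchange term is a first-order differential operator in each rotor, so it drops out of the double commutator. Summed over the three components of $\mathbf n_{\alpha k}$, that commutator equals $2c_2$.

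For $\mathbf m_\alpha=\mathcal V^{-1}\sum_x\mathbf n_{\alpha x}$, the sum rule $|\mathbf n_{\alpha x}|^2=1$ then gives

$$
\liminf_{\mathcal V\to\infty}\langle|\mathbf m_\alpha|^2\rangle\ge1-\mathcal I,\qquad
\mathcal I=\int_k\Big[\sqrt{\frac{3c_2}{2J_s\epsilon_k}}+\frac{3T}{J_s\epsilon_k}\Big].\tag{29}
$$

The integral is finite for $d\ge3$, and also for $d=2$ at $T=0$. In these cases $\mathcal I\le1/3$ for large enough $J_s$.

Expanding about $\mathbf m_\alpha$ shows that $\|Q_\alpha-\mathbf m_\alpha\mathbf m_\alpha^T\|\le1-|\mathbf m_\alpha|^2$. The traceless part $\tilde Q_\alpha$ therefore obeys

$$
\|\tilde Q_\alpha\|\ge\big(1+\sqrt{2/3}\big)|\mathbf m_\alpha|^2-1 .
$$

For $\mathcal I\le1/3$ it follows that $\liminf\langle\|\tilde Q_\alpha\|^2\rangle>1/25$. Both species have nematic long-range order.

By exchange symmetry, $\langle\operatorname{tr}\tilde Q_a\tilde Q_b\rangle=\langle\|\tilde Q_a\|^2\rangle-\frac12\langle\|\tilde Q_a-\tilde Q_b\|^2\rangle$. Combining this with Eq. (17), we find that whenever $\mathcal I\le1/3$,

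$$
\lim_{\mathcal V\to\infty}\frac{\langle\operatorname{tr}\tilde Q_a\tilde Q_b\rangle}{\langle\|\tilde Q_a\|^2\rangle}=
\begin{cases}0,&\gamma=0,\\1,&0<\gamma<c_2 .\end{cases}\tag{30}
$$

The first line holds because the uncoupled species are independent and rotationally invariant. For uniaxial order at relative angle $\theta$, the ratio would be $(3\cos^2\theta-1)/2$. Fluctuations thus reduce the magnitude of each order parameter but leave no macroscopic misalignment.

## VII. SUMMARY

We have proved that antiferromagnetic spin exchange locks the nematic tensors of two equivalent spin-1 lattice Bose gases exactly, throughout the range (15). The result holds at any temperature, in a bounded trap and in a quadratic Zeeman field. For the spin Hamiltonian we have also proved long-range order, which establishes the correlated symmetry breaking proposed in Ref. [4] for that model.

For arbitrary masses and densities, and either sign of $c_0^{ab}$, we have determined the local locking angle at large filling. The parallel alignment of the bare model comes from the singlet amplitude generated by two-body exchange scattering. When that amplitude is tuned to zero, the remaining many-body fluctuations make the directors perpendicular.

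All proofs concern lattice models. We have not proved long-range order for the full Hamiltonian (1), nor exact locking at finite filling for unequal species or for $c_0^{ab}>0$.
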